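\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Law}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Pb}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dv}{div}
\newcommand{\dem}{\noindent{\bf Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the absolute continuity\\ of the limit laws of theta sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
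\begin{quote}
{\footnotesize By work of Jurkat and van Horne, Marklof and Cellarosi, $k$ normalized theta sums with proportional lengths and the same random argument have a joint limit law. We show that this law is absolutely continuous if $k\le3$ and singular if $k\ge4$, for every choice of distinct proportions. In particular, the limit law of the classical theta sum in the complex plane has a density.}
\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize Theta sums, Curlicue measures, Functional equations, Entropy, Absolute continuity\\ MSC classification: 11L15 (28A80, 37A17, 60F05)}
\end{quote}

\section{Introduction}

Write $e(u)=\exp(2\pi iu)$, and consider the \emph{theta sum}
\[
S(x,v)=\sum_{1\le n\le v}e(n^2x)\qquad(x\in\R,\ v>0).
\]
Let $x$ be a random real number having a density, and fix $\tau=(\tau_1,\dots,\tau_k)$ with $0<\tau_1<\dots<\tau_k$. As $N\to\infty$, the law of the vector
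\begin{equation}\label{vector}
N^{-1/2}\big(S(x,\tau_1N),\dots,S(x,\tau_kN)\big)
\end{equation}
converges weakly to a probability measure $\Law_\tau$ on $\C^k$, called a \emph{curlicue measure}.

This convergence was proved for the modulus of one sum by Jurkat and van Horne \cite{JvH} in the early 1980s, for the complex sum by Marklof \cite{M} in 1999, and for every $k$ by Cellarosi \cite{C} in 2011. The limit is not Gaussian, and its tails have been studied in detail. Much less is known about its local structure. For example, the theorem of \cite{C} applies to a product of discs only if the radii avoid an unspecified exceptional set. To our knowledge, the question whether $\Law_\tau$ has a density has remained open, even for $k=1$. The answer depends only on $k$.

\begin{theo}
If $k\le3$, the measure $\Law_\tau$ is absolutely continuous with respect to Lebesgue measure on $\C^k$. If $k\ge4$, it is carried by a set of Hausdorff dimension at most $7$, and is therefore singular.
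\end{theo}

No arithmetic condition is imposed on the $\tau_i$.

The number $7$ arises as follows. The measure $\Law_\tau$ is the law of an explicit function of three real parameters. This function is analytic in one of them, and roughly H\"older of exponents $1/2$ and $1/4$ in the other two, so they supply $1+2+4$ dimensions. The singular case is an easy consequence. The difficulty is to prove that, for $k=3$, the two rough parameters really fill six dimensions. We deduce this from the functional equations satisfied by the rough part of the function. The analytic parameter then smooths the resulting measure.

The paper is arranged as follows. In \S\ref{s:combs} we gather what we need about Dirac combs. Earlier work, and the origin of the methods, are discussed in \S\ref{s:history}. The main step is the injectivity statement of \S\ref{s:inj}. The theorem is deduced from it in \S\ref{s:appl}, and \S\ref{s:other} records some consequences.

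\section{Dirac combs}\label{s:combs}

\subsection{Notation}

On tempered distributions $\theta(w)$ on $\R$, we use the operators
\[
T_t\theta=\theta(w+t),\quad M_b\theta=e(bw)\theta,\quad C_z\theta=e(zw^2)\theta,\quad D_t\theta=t^{1/2}\theta(tw),
\]
and the Fourier multiplier $V_y$, which sends $e(\xi w)$ to $e(y\xi^2+\xi w)$. Thus $u=V_y\theta$ solves
\begin{equation}\label{schr}
2\pi i\,\partial_yu=\partial_w^2u.
\end{equation}
The magnification $A=D_{1/4}$ satisfies
\begin{equation}\label{comm}
AT_t=T_{4t}A,\quad AV_y=V_{16y}A,\quad AM_b=M_{b/4}A,\quad AC_z=C_{z/16}A.
\end{equation}
Accordingly, for $p=(y,t)\in\R^2$ we put
\[
Ap=(16y,4t),\qquad \|p\|=\max(|y|^{1/4},|t|^{1/2}).
\]
Diameters in the $p$-plane always refer to the distance $\|p-p'\|$. A set of diameter $r$ has area at most $r^6$.

The operators $C_z,D_t,V_y$ generate the metaplectic group $\Mp$, a double cover of $\SL(\R)$. It normalizes the group of operators $\zeta M_bT_t$, $|\zeta|=1$, and acts on the pairs $(t,b)$ through $\SL(\R)$. Up to a finite central factor, almost every element of $\Mp$ has the form $C_zD_tV_y$, and Haar measure is equivalent to $dy\,dt\,dz$ in these coordinates. For the classical facts about theta functions used in this section, see \cite{M} and \cite[\S2]{CM}.

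\subsection{Combs and their truncations}

Let $\Delta=\sum_{n\in\Z}\delta_n=\sum_{n\in\Z}e(nw)$. A \emph{comb} is a distribution $\theta=\zeta M_bT_tg\Delta$ with $|\zeta|=1$ and $g\in\Mp$. The pairs $(t',b')$ for which $M_{b'}T_{t'}\theta$ is proportional to $\theta$ form the lattice $g\Z^2$. The support of $\theta$ is invariant under translation by the first coordinates of this lattice. It is therefore the whole line for almost every $g$, and also when $\theta=V_y\Delta$ with $y$ irrational.

Let $\ell$ be the length of a shortest nonzero vector of $g\Z^2$, and put
\[
B(\theta)=\ell^{-1/2},\qquad B^*(\theta)=\sum_{n\ge0}2^{-n}B(A^n\theta).
\]
Both functions are integrable on the space of unimodular lattices, and $B$ changes by a bounded factor under a bounded element of $\Mp$. For a fixed Schwartz norm $\|\cdot\|_*$, we have
\begin{equation}\label{bound}
|\langle\theta,\varphi\rangle|\ll B(\theta)\|\varphi\|_*.
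\end{equation}
Indeed, for a translated and modulated Gaussian, reduction of the lattice bounds the left side by $\sup_\xi\ell^{-1/2}\sum_n\exp(-\pi(n-\xi)^2/\ell^2)\ll\ell^{-1/2}$. A Schwartz function is an absolutely convergent superposition of such Gaussians.

Fix a smooth function $\eta$, equal to $0$ for $w\le1$ and to $1$ for $w\ge2$, and put $\eta_n(w)=\eta(4^nw)$. We have
\[
\langle\theta,(\eta_{n+1}-\eta_n)\varphi\rangle=2^{-n}\big\langle A^n\theta,(\eta_1-\eta)\,\varphi(4^{-n}\cdot)\big\rangle.
\]
Hence, if $B^*(\theta)<\infty$, the sequence $\eta_l\theta$ converges to a tempered distribution $\theta^+$, supported in $[0,\infty)$ and equal to $\theta$ on $(0,\infty)$. Moreover,
\begin{equation}\label{tail}
\langle\theta^+-\eta_l\theta,\varphi\rangle\ll2^{-l}B^*(A^l\theta)\qquad(l\ge0),
\end{equation}
uniformly for $\varphi$ in a bounded subset of $C^\infty[0,2]$. This way of defining a sharp cutoff is due to Cellarosi and Marklof \cite{CM}.

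\subsection{The space $Y$}

Fix $0<\tau_1<\tau_2<\tau_3$, and let $W$ be the smallest rational subspace of $\R^3$ containing $\tau$. Let $G$ be the semidirect product of $\Mp$ and the group of triples $(\zeta_iM_{b_i}T_{t_i})_{i\le3}$ with $\zeta\in\T^3$, $(b_i)\in W$ and $(t_i)\in W$. It acts on triples of combs, the action of $\Mp$ being diagonal. Let $\Gamma$ consist of the elements that fix $(\Delta,\Delta,\Delta)$ and lie above the congruence group $\Gamma(2)$. Put
\[
Y=G/\Gamma,\qquad\overline Y=\T^3\backslash Y,\qquad X=\SL(\R)/\Gamma(2).
\]
By the theta transformation formula, $\overline Y$ is a bundle over $X$ whose fibre is the torus $(W/W\cap\Z^3)^2$. So $Y$ has a $G$-invariant probability measure $m$.

A point $\omega\in Y$ determines three combs $\theta_1,\theta_2,\theta_3$ with a common lattice, and we write $B(\omega)$, $B^*(\omega)$ accordingly. The base point $\omega_0$ corresponds to $(\Delta,\Delta,\Delta)$. For $p=(y,t)$ and $\beta\in\R$, we define elements of $G$ by
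\[
U_p=(V_yT_{\tau_it})_{i\le3},\qquad N_\beta=(M_{\tau_i\beta})_{i\le3}.
\]
Then $U_pU_q=U_{p+q}$, $AU_p=U_{Ap}A$ and $AN_\beta=N_{\beta/4}A$. The commutators of the $U_{(0,t)}$ and the $N_\beta$ are the central elements
\begin{equation}\label{rot}
R(z)=\diag\big(e(\tau_1^2z),e(\tau_2^2z),e(\tau_3^2z)\big)\qquad(z\in\R).
\end{equation}

\subsection{Generic points}

\begin{prop}\label{p:generic}
There is a constant $C_0$ such that, for almost every $p\in\R^2$, the sequence $A^nU_p\omega_0$ is equidistributed in $\overline Y$, and
\begin{equation}\label{mean}
\limsup_{N\to\infty}\frac1N\sum_{n<N}B^*(A^nU_p\omega_0)\le C_0.
\end{equation}
\end{prop}

\dem
The map $A$ is ergodic on $X$. By the theorems of Birkhoff and Fubini, we can fix $s,z$ so that, for almost every $y$, the orbit of $C_zD_sV_y\Gamma(2)$ is equidistributed in $X$ and the averages of $B^*$ along it tend to $\int B^*$. Since $A^nC_zD_s=C_{z/16^n}D_sA^n$, we obtain \eqref{mean}, and equidistribution of the projection of our sequence to $X$.

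For the fibres we use an argument of Chaika and Eskin \cite{CE}. Fix $y$, a real function $\varphi\in C_c^1(\overline Y)$ and a rational $s$. Put
\[
\psi_n(t)=\varphi(U_{(0,s)}A^nU_{(y,t)}\omega_0)-\varphi(A^nU_{(y,t)}\omega_0).
\]
Then $\psi_n(t)=g_n(4^nt+s)-g_n(4^nt)$, where $g_n$ and $g_n'$ are uniformly bounded. So $\psi_n'\ll4^n$, and $\psi_n$ has a primitive which is $O(4^{-n})$. On a unit interval, integration by parts gives $\int\psi_n\psi_{n'}\ll4^{-|n-n'|}$. Thus $N^{-1}\sum_{n<N}\psi_n$ has mean square $O(1/N)$. It tends to $0$ almost everywhere along the squares, hence along all $N$.

Consequently, for almost every $p$, each limit of the empirical measures of our sequence projects to Haar measure on $X$ and is invariant under the flow $U_{(0,s)}$. On the fibre above $g\Gamma(2)$, this flow is the translation in the direction $(v_1\tau,v_2\tau)$, where $(v_1,v_2)=g^{-1}(1,0)$. No nonzero rational linear form on $W$ vanishes at $\tau$. By Kronecker's theorem, the flow is therefore uniquely ergodic unless $v_1/v_2$ lies in a certain countable set. The limit measure is thus Haar measure on almost every fibre.
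\fin

\section{Historical remarks on the renormalization of theta sums}\label{s:history}

The self-similarity of theta sums goes back to the relation of Hardy and Littlewood \cite{HL},
\[
S(x,v)=\frac{e(1/8)}{\sqrt{2x}}\,S\Big(-\frac1{4x},2xv\Big)+O(x^{-1/2})\qquad(0<x<1/2).
\]
Applied repeatedly, it expresses a long sum as a superposition of contributions of decreasing sizes. These are the nested spirals described by Berry and Goldberg \cite{BG}. Jurkat and van Horne relied on an expansion near rational points, due to Fiedler, Jurkat and K\"orner \cite{FJK}. Marklof used long horocycles, and Cellarosi iterated the above relation along a continued fraction with even partial quotients. Cellarosi and Marklof \cite{CM} then replaced it by an exact relation for a nonsmooth automorphic function. Later work deals with tails \cite{CGO,CO} and with sums in several variables \cite{GMO}.

Whether a superposition of this kind has a density is a problem about self-affine measures with overlaps, and several of our tools come from that subject. The entropy of the fibres of a projection is used as by Ledrappier and Young \cite{LY} and Feng and Hu \cite{FH}. The principle that a loss of dimension forces a measure to be uniform along some subspace is Hochman's \cite{Ho}. We do not need his inverse theorem. In its place we use the fact that a measure made of curves is, at small scales, almost invariant along their tangents, which is familiar in geometric measure theory \cite{AM,DR}. Finally, the idea that full dimension and a little Fourier decay give absolute continuity is due to Shmerkin \cite{Sh}. The forms of these principles that we need are proved below.

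\section{An injectivity property of primitives of combs}\label{s:inj}

\subsection{The function $H$ and its functional equations}

Let $\theta$ be a comb, with $B^*(V_y\theta)<\infty$. For $\Im b>0$, put
\[
h_\theta(b;y,t)=e(bt-b^2y)\big\langle(V_yT_t\theta)^+,e(bw)\big\rangle.
\]
This gives a meaning to $\int_t^\infty e(bw-b^2y)V_y\theta(w)\,dw$. We split it as $h^0_\theta+h^1_\theta$, where
\begin{align*}
h^0_\theta&=e(bt-b^2y)\big\langle(V_yT_t\theta)^+,(1-\eta(w))e(bw)\big\rangle,\\
h^1_\theta&=\big\langle V_y\theta,e(bw-b^2y)\eta(w-t)\big\rangle.
\end{align*}
The first term is entire in $b$. The second is defined and smooth for all $(y,t)$, and \eqref{schr} gives
\begin{equation}\label{deriv}
\begin{split}
\partial_th^1_\theta&=-\big\langle V_y\theta,e(bw-b^2y)\,\eta'(w-t)\big\rangle,\\
\partial_yh^1_\theta&=\big\langle V_y\theta,e(bw-b^2y)\,(2b\eta'+\eta''/2\pi i)(w-t)\big\rangle.
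\end{split}
\end{equation}
These test functions have compact support. Hence $h_\theta(b;y,t)-h^1_\theta(b;0,0)$ extends to an entire function of $b$. For $\omega\in Y$ and $p=(y,t)$ with $B^*(U_p\omega)<\infty$, we define
\[
H_\omega(b;p)=\big(h_{\theta_i}(\tau_ib;y,\tau_it)-h^1_{\theta_i}(\tau_ib;0,0)\big)_{i\le3}\in\C^3\qquad(b\in\C).
\]
By \eqref{bound}, \eqref{tail} and \eqref{deriv}, for bounded $b$ and $p$ we have
\begin{equation}\label{size}
H_\omega(b;p)\ll B^*(U_p\omega).
\end{equation}
By Cauchy's formula, the same holds for each derivative in $b$.

Let $\equiv$ denote equality up to a term independent of $p$. For $q=(y',t')$, put $\Phi_q(b)=R(b^2y'-bt')$, where \eqref{rot} is extended to complex arguments. Then
\begin{align}
H_{U_q\omega}(b;p)&\equiv\Phi_q(b)H_\omega(b;p+q),\label{E1}\\
H_{A\omega}(b;Ap)&\equiv2H_\omega(4b;p),\label{E2}\\
H_{N_\beta\omega}(b;y,t-2\beta y)&\equiv H_\omega(b+\beta;y,t),\label{E3}
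\end{align}
and $H_{\zeta\omega}=\zeta H_\omega$ for $\zeta\in\T^3$. For $\Im b>0$, these are changes of variable in $h_\theta$. In \eqref{E3} we use the identity
\[
V_yM_\beta\theta(w)=e(\beta w+\beta^2y)\,V_y\theta(w+2\beta y).
\]
The general case follows by analytic continuation of the difference between the values at two points $p$.

\subsection{Statement of the result}

Let $Q=[0,1)^2$.

\begin{prop}\label{p:inj}
There is a measurable map $\Pi:Y\times\C^3\to Q$ such that $\Pi\big(\omega,H_\omega(0;p)\big)=p$ for almost every $(\omega,p)\in Y\times Q$.
\end{prop}

The proof occupies the rest of this section. We may replace $m$ by one of its ergodic components for the group generated by $A$, the $U_p$ and the $N_\beta$. We keep the letter $m$ for this component until the end of \S\ref{s:inj}. We may assume that $B^*$ is still integrable, and that the combs still have full support almost surely. The measure $m$ is invariant under the $R(z)$. Since $U_p$ and $N_\beta$ are contracted by conjugation by $A^{-1}$ and $A$ respectively, Mautner's lemma shows that $A$ alone is ergodic.

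\subsection{Iteration of the functional equations}

We regard $(\omega,p)$ as a random point of $Y\times Q$, with law $m\otimes dp$, and write
\[
H^{(j)}=\partial_b^jH_\omega(0;p),\qquad H=H^{(0)}.
\]
Cut $Q$ into cells of size $16^{-n}\times4^{-n}$, and let $p_n$ be the lower left corner of the cell containing $p$. Define $\sigma(\omega,p)=\big(AU_{p_1}\omega,A(p-p_1)\big)$. Then
\[
\sigma^n(\omega,p)=(\omega',p'),\qquad\text{where }\omega'=A^nU_{p_n}\omega,\quad p'=A^n(p-p_n).
\]
The pair $(\omega',p')$ has the same law as $(\omega,p)$ and is independent of $p_n$. Knowing $(\omega,p_n)$ is equivalent to knowing $(\omega',p_n)$. The map $(\omega,p)\mapsto(U_p\omega,p)$ conjugates $\sigma$ to the product of $A$ and a Bernoulli shift, so $\sigma$ is ergodic. By \eqref{E1} and \eqref{E2},
\begin{equation}\label{iter}
H_\omega(b;p)=2^{-n}\Phi_{p_n}(b)^{-1}H_{\omega'}(4^{-n}b;p')+c(b;\omega,p_n).
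\end{equation}

We write $\Ent$ for Shannon entropy in base $2$, and $[Z]_n$ for the dyadic cube of side $2^{-n}$ containing a vector $Z$. The origin of the grid is chosen so that $H$ almost surely avoids the boundaries of the cubes. We shall often use the standard inequality
\begin{equation}\label{entineq}
\Ent([Z_1]_n\mid[Z_2]_n)\ll\mathbb E\log(2+2^n|Z_1-Z_2|),
\end{equation}
in which the constant depends only on the dimension.

By a \emph{jet} we mean a finite list $Z$ of coordinates $H_i^{(j)}$. Its \emph{derivative} $Z'$ is the list of the corresponding $H_i^{(j+1)}$. By \eqref{size}, \eqref{iter} and \eqref{entineq}, every jet satisfies
\begin{equation}\label{cell}
\Ent([Z]_n\mid\omega,p_n)=O(1).
\end{equation}

Put $a=\Ent(p_1\mid\omega,H)$. Taking $b=0$ in \eqref{iter}, we find $\Ent(p_{j+1}\mid\omega,p_j,H)=a$ for every $j$. Hence
\begin{equation}\label{na}
\Ent(p_n\mid\omega,H)=na,
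\end{equation}
and Proposition \ref{p:inj} is equivalent to $a=0$.

\begin{prop}\label{p:ent}
We have $\Ent([H]_n\mid\omega)\ge(6-a)n-o(n)$. If a jet $Z$ is almost surely a function of $(\omega,H)$, then $\Ent([Z]_n\mid\omega)\le(6-a)n+O(1)$.
\end{prop}

\dem
By \eqref{na}, the mutual information of $p_n$ and $H$, given $\omega$, is $(6-a)n$. That of $p_n$ and $[Z]_n$ is no larger, so the second assertion follows from \eqref{cell}.

For the first, we have
\[
\Ent([H]_n\mid\omega)\ge6n-\sum_{j<n}\Ent(p_{j+1}\mid\omega,p_j,[H]_n).
\]
The data $(\omega,p_j,[H]_n)$ locate $H\circ\sigma^j$ in a cube of side $2^{j-n}$. Fix $l$. If $n-j\ge l$, these data leave at most $64$ possibilities for $[H\circ\sigma^j]_l$. They leave only one, except on an event whose probability tends to $0$ as $n-j\to\infty$. The $j$th term is thus at most $\Ent(p_1\mid\omega,[H]_l)+o(1)$ as $n-j\to\infty$, and it is always at most $6$. Finally, $\Ent(p_1\mid\omega,[H]_l)\to a$ as $l\to\infty$, by martingale convergence.
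\fin

\subsection{Two preliminary results}

For a random vector $Z_1$ and a random variable $Z_2$, let $\dir(Z_1\mid Z_2)$ be the real vector space parallel to the smallest affine subspace carrying the conditional law of $Z_1$ given $Z_2$. It vanishes almost surely if and only if $Z_1$ is a function of $Z_2$.

\begin{prop}\label{p:sat}
Let $Z$ be a jet which is almost surely a function of $(\omega,H)$. Let $\Vc$ be a fixed subspace, almost surely contained in $\dir(Z'\mid\omega,Z)$. Let $v$ be uniformly distributed in the unit ball of $\Vc$, independently of $(\omega,p)$. Then there is a constant $C$ such that, for every $l\ge1$,
\[
\liminf_{n\to\infty}\Ent\big([Z+2^{-n}v]_{n+l}\mid\omega,p_n\big)\le(6-a)l+C.
\]
\end{prop}

\dem
Let $Z$ take values in $\R^d$, and let $Z_\omega(b;p)$ be the same list of derivatives, taken at $b$ instead of $0$. Consider the set
\[
\Omega=\{(\beta,y,t):\ 0<\beta<1,\ 0<y<1,\ 0<t-2\beta y<1\},
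\]
of volume $1$. Choose $(\beta,q)$ uniformly in $\Omega$, and put
\[
\Psi=\big(\beta,Z_\omega(\beta;q)\big).
\]
By \eqref{E3}, up to terms depending only on $(\omega,\beta)$, the vector $Z_\omega(\beta;y,t)$ and its derivative in $\beta$ are the values of $Z$ and $Z'$ at the point $\big(N_\beta\omega,(y,t-2\beta y)\big)$. For each $\beta$, this point has law $m\otimes dp$.

\smallskip
$\bullet$ \emph{Almost invariance along $\Vc$.}
Fix a typical $\omega$, and let $\mu$ be the law of $\Psi$. Let $\varphi$ be a smooth, compactly supported probability density on $\R^{1+d}$, and let $\varphi_r$ be its rescaling to size $r$. Denote by $\mathcal E$ the set of vector fields $\xi\in L^1(\mu;\R^{1+d})$ such that
\[
r\,\big\|\dv\big((\xi\mu)*\varphi_r\big)\big\|_{L^1}\to0\qquad(r\to0).
\]
The left side is $O(\|\xi\|_{L^1(\mu)})$ uniformly in $r$, so $\mathcal E$ is a closed subspace.

For $g\in C_c^\infty(\Omega)$, consider the field $\xi_g=\mathbb E(g\,\partial_\beta\Psi\mid\Psi)$, which is integrable by \eqref{size}. For any test function $f$,
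\[
\int\nabla f\cdot\xi_g\,d\mu=\int_\Omega g\,\partial_\beta(f\circ\Psi)=-\int_\Omega(f\circ\Psi)\,\partial_\beta g.
\]
Thus $\dv(\xi_g\mu)$ is a finite measure, and $\xi_g\in\mathcal E$.

If a bounded field $\lambda$ annihilates $\mathcal E$, it follows that $\lambda(\Psi)\cdot\partial_\beta\Psi=0$ almost everywhere on $\Omega$. By the hypothesis on $\Vc$, the field $\lambda$ is then orthogonal to $\{0\}\times\Vc$ at $\mu$-almost every point. By the Hahn--Banach theorem, $\mathcal E$ contains the constant fields with values in $\{0\}\times\Vc$.

Now fix $l$, take $r=2^{-n-l}$, and let $\epsilon$ be an independent vector with density $\varphi_r$. By what precedes, the total variation distance between the laws of
\[
\Psi+\epsilon\qquad\text{and}\qquad\Psi+\epsilon+(0,2^{-n}v)
\]
tends to $0$ as $n\to\infty$. The quantity $\Ent([\,\cdot\,]_{n+l}\mid[\,\cdot\,]_n)$ is bounded and uniformly continuous for this distance, since a cube has only $2^{(d+1)l}$ subcubes. Its values for these two vectors thus differ by $o(1)$, and this remains true after integration in $\omega$. By \eqref{entineq}, removing $\epsilon$ costs $O(1)$. Here and below, the constants do not depend on $l$ or $n$.

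\smallskip
$\bullet$ \emph{Elimination of $\beta$.}
Let $u=0$ or $u=2^{-n}v$. We claim that, for every $j$,
\begin{equation}\label{elim}
\Ent\big([\Psi+(0,u)]_j\mid\omega\big)=j+\Ent\big([Z+u]_j\mid\omega\big)+O(1).
\end{equation}
Put $\widetilde Z=Z_\omega(\beta;q)+u$. Up to $O(1)$, the two sides are $j+\Ent([\widetilde Z]_j\mid\omega,[\beta]_j)$ and $j+\Ent([\widetilde Z]_j\mid\omega,\beta)$. The first is at least the second.

For the converse, draw $\beta'$ uniformly in the same dyadic interval as $\beta$. Then draw $q'$ uniformly in the section of $\Omega$ at $\beta'$, coupled so that $q'=q$ with probability $1-O(2^{-j})$. We have $\Ent([\widetilde Z]_j\mid\omega,[\beta]_j)=\Ent([\widetilde Z]_j\mid\omega,\beta')$. Distinguishing the cases $q=q'$ and $q\ne q'$, we deduce from \eqref{size} that
\[
\mathbb E\log\big(2+2^j|Z_\omega(\beta;q)-Z_\omega(\beta';q')|\big)\ll1+j2^{-j}.
\]
So \eqref{entineq} lets us replace $\widetilde Z$ by $Z_\omega(\beta';q')+u$, which proves \eqref{elim}.

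\smallskip
$\bullet$ \emph{End of the proof.}
Put $Z^*=Z+2^{-n}v$. The two steps give, for large $n$,
\begin{align*}
\Ent([Z]_{n+l}\mid\omega)-\Ent([Z]_n\mid\omega)&=\Ent([Z^*]_{n+l}\mid\omega,[Z^*]_n)+O(1)\\
&\ge\Ent([Z^*]_{n+l}\mid\omega,p_n)-O(1),
\end{align*}
where the inequality uses \eqref{cell}. We sum over the multiples $n$ of $l$ and apply the upper bound of Proposition \ref{p:ent}.
\fin

The second result says that all the derivatives of a single coordinate determine $p$.

\begin{prop}\label{p:sep}
Let $\theta$ be a comb. Suppose that $V_y\theta$ and $V_{y'}\theta$ have full support and finite $B^*$. If $h_\theta(b;y,t)=h_\theta(b;y',t')$ for all $b$ with $\Im b>0$, then $(y,t)=(y',t')$.
\end{prop}

\dem
The hypothesis reads $e(bt-b^2y)L_1(b)=e(bt'-b^2y')L_2(b)$, where $L_1,L_2$ are Fourier--Laplace transforms of nonzero tempered distributions supported in $[0,\infty)$. They are holomorphic, not identically zero, and of polynomial growth in $\Im b\ge1$.

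If $y\ne y'$, then $L_1(s+i)$ decays exponentially as $s$ tends to one of $\pm\infty$. This contradicts the convergence of $\int\log|L_1(s+i)|\,(1+s^2)^{-1}ds$. If $y=y'$ and, say, $t<t'$, then $(V_yT_t\theta)^+$ is supported in $[t'-t,\infty)$. So $V_y\theta$ vanishes on $(t,t')$, which is also impossible.
\fin

\subsection{Conclusion}

Let $\Vc=\dir(H^{(1)}\mid\omega,H)\subset\C^3$. By \eqref{iter}, $H^{(1)}\circ\sigma-8H^{(1)}$ is a function of $(\omega,p_1,H)$. Hence, almost surely,
\[
\Vc\circ\sigma=\dir(H^{(1)}\mid\omega,p_1,H)\subset\Vc.
\]
The dimensions of the two sides have the same law, so $\Vc\circ\sigma=\Vc$. By ergodicity, $\Vc$ is constant. Since $m$ is invariant under $R(z)$ and $H_{R(z)\omega}=R(z)H_\omega$, the space $\Vc$ is invariant under every $R(z)$. The three coordinate lines of $\C^3$ are irreducible, pairwise inequivalent real representations of this group, because the $\tau_i^2$ are positive and distinct. So $\Vc$ is a sum of complex coordinate lines.

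\smallskip
$\bullet$ \emph{Suppose $\Vc=\C^3$.}
Apply Proposition \ref{p:sat} to $Z=H$. Even given $(\omega,p)$, the entropy of $[H+2^{-n}v]_{n+l}$ is $6l-O(1)$. Thus $6l\le(6-a)l+O(1)$ for every $l$, and $a=0$.

\smallskip
$\bullet$ \emph{Suppose $\Vc\ne\C^3$.}
Then some coordinate $H_i^{(1)}$ is a function of $(\omega,H)$. We show by induction that every $H_i^{(j)}$ is. Let $j\ge2$, assume this for the smaller indices, and put
\[
\Wc=\dir\big((H^{(1)},H_i^{(j)})\mid\omega,H\big)\subset\C^3\times\C.
\]
By \eqref{iter} and the induction hypothesis, $H_i^{(j)}\circ\sigma-2\cdot4^jH_i^{(j)}$ is a function of $(\omega,p_1,H)$. As above, we get $\Wc\circ\sigma=\Lambda\Wc$, where $\Lambda$ multiplies $\C^3$ by $8$ and $\C$ by $2\cdot4^j$.

In the Grassmannian, $\Lambda^n\Wc$ converges to a $\Lambda$-invariant subspace. By Poincar\'e recurrence, it also returns arbitrarily close to $\Wc$. So $\Wc$ is $\Lambda$-invariant, and hence constant. As $2\cdot4^j\ne8$, it has the form $\Vc\times\Wc_1$.

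Assume that $\Wc_1\ne0$. The jet $Z=(H,H_i^{(1)},\dots,H_i^{(j-1)})$ is a function of $(\omega,H)$, and $\dir(Z'\mid\omega,Z)$ contains a fixed real line lying in the last coordinate. Apply Proposition \ref{p:sat} to this line. Adding $2^{-n}v$ does not alter the component $H$ of $Z$. Therefore, by \eqref{iter} and Proposition \ref{p:ent},
\begin{align*}
\Ent\big([Z+2^{-n}v]_{n+l}\mid\omega,p_n\big)&\ge\Ent([H]_{n+l}\mid\omega,p_n)+l-O(1)\\
&\ge\Ent([H]_l\mid\omega)+l-O(1)\ \ge\ (7-a)l-o(l).
\end{align*}
This contradicts Proposition \ref{p:sat} for large $l$. So $\Wc_1=0$, and the induction is complete.

The pair $(\omega,H)$ thus determines the $i$th coordinate of the entire function $H_\omega(\cdot\,;p)$. By Proposition \ref{p:sep}, it determines $p$ almost surely, and again $a=0$. This proves Proposition \ref{p:inj}.
\fin

\section{Application to the limit laws}\label{s:appl}

\subsection{The function $P$}

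For each $y$, the series
\[
P(y,w)=w+\sum_{n\ne0}\frac{e(n^2y+nw)}{2\pi in}
\]
converges locally in $L^2(dw)$ to the odd primitive of $V_y\Delta$. For $p=(y,t)$, put $\Pb(p)=\big(P(y,\tau_it)\big)_i$.

If $B^*(V_y\Delta)<\infty$ and $t$ is a Lebesgue point of $P(y,\cdot)$, integration by parts gives
\[
h^0_\Delta(0;y,t)=-P(y,t)+\int P(y,w)\eta'(w-t)\,dw.
\]
The derivatives of this integral in $y$ and $t$ are the opposites of \eqref{deriv} at $b=0$. So, for $k=3$, the sum $\Pb(p)+H_{\omega_0}(0;p)$ is constant almost everywhere.

The points $U_p\omega_0$ form a null set in $Y$, so Proposition \ref{p:inj} does not apply to them directly. We transfer it by means of Proposition \ref{p:generic}.

\begin{prop}\label{p:P}
Let $k=3$ and $\eps>0$. Up to a null set, $\R^2$ is a countable union of measurable sets $E$, of diameter at most $1/2$, such that
\begin{align}
|\Pb(p)-\Pb(p')|&\ll_E\|p-p'\|\log\big(1/\|p-p'\|\big)&&(p,p'\in E),\label{holder}\\
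\meas\{p\in E:|\Pb(p)-w|\le\delta\}&\ll_E\delta^{6-\eps}&&(w\in\C^3,\ 0<\delta<1).\label{frost}
\end{align}
\end{prop}

\dem
Put $K(\omega,q)=H_\omega(0;q)-H_\omega(0;0)$ and $\omega_n(p)=A^nU_p\omega_0$. By \eqref{E1} and \eqref{E2}, for $p,p'$ outside a null set,
\begin{equation}\label{zoom}
2^n\big(\Pb(p)-\Pb(p')\big)=K(\omega_n(p),q),\qquad q=A^n(p'-p),
\end{equation}
and $U_q\omega_n(p)=\omega_n(p')$. By \eqref{mean}, we may assume that $B^*(\omega_n(p))\ll n+1$ uniformly on $E$. Choosing $n$ so that $1/4\le\|q\|\le1/2$, we obtain \eqref{holder} from \eqref{size}.

\smallskip
$\bullet$ \emph{Separation at the unit scale.}
Let $Y_1$ be the set of $\omega$ such that $B^*(\omega)<\infty$ and the identity of Proposition \ref{p:inj} holds at $(\zeta U_{-p}\omega,p)$ for almost every $(\zeta,p)\in\T^3\times Q$. This set is $\T^3$-invariant and has full measure. If $\omega$ and $U_q\omega$ lie in $Y_1$ and $0<\|q\|<1$, we can find $(\zeta,p)$ such that the identity holds at both $(\zeta U_{-p}\omega,p)$ and $(\zeta U_{-p}\omega,p+q)$. Hence $K(\omega,q)\ne0$.

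Let $K_l$ be defined like $K$, with $\eta_l\theta$ in place of each truncation $\theta^+$. It is continuous on $Y\times\R^2$, and \eqref{tail} gives
\[
|K(\omega,q)-K_l(\omega,q)|\le C_12^{-l}\big(B^*(A^l\omega)+B^*(A^lU_q\omega)\big).
\]
Fix $\gamma>0$. By Egorov's theorem, there is a compact $\T^3$-invariant set $Y_2\subset Y_1$, with $m(Y_2)>1-\gamma$, on which $2^{-l}B^*\circ A^l\to0$ uniformly. On the compact set defined by
\begin{equation}\label{cpt}
\omega\in Y_2,\qquad U_q\omega\in Y_2,\qquad1/4\le\|q\|\le1/2,
\end{equation}
the function $K$ is continuous and nonzero. So $|K|\ge3\kappa$ there, for some $\kappa>0$.

Choose $l$ so large that $|K_l|>2\kappa$ on this set and $2C_0C_12^{-l}<\gamma\kappa$. By compactness, the inequality $|K_l|>2\kappa$ persists when $Y_2$ is replaced in \eqref{cpt} by some $\T^3$-invariant open neighbourhood $Y_3$.

Say that $n$ is \emph{good} for $p$ if $\omega_n(p)\in Y_3$ and $C_12^{-l}B^*(\omega_{n+l}(p))\le\kappa/2$. If $n$ is good for both $p$ and $p'$, then \eqref{zoom} gives
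\begin{equation}\label{gap}
2^{-n-2}\le\|p-p'\|\le2^{-n-1}\quad\Longrightarrow\quad|\Pb(p)-\Pb(p')|>\kappa2^{-n}.
\end{equation}
By Proposition \ref{p:generic}, for almost every $p$ the bad integers have upper density at most $2\gamma$. We may therefore assume that, for $N\ge N_0(E)$, each $p\in E$ has at most $3\gamma N$ bad integers in $[0,N)$.

\smallskip
$\bullet$ \emph{Counting.}
Fix a ball of $\C^3$ of diameter $\kappa2^{-N}$, and a set $J$ of integers in $[0,N)$. Consider the points $p\in E$ whose image lies in this ball and whose set of bad integers in $[0,N)$ is $J$. They form a set of diameter at most $1/2$, which we subdivide for $n=0,\dots,N-1$ in turn.

If $n\notin J$, a piece of diameter at most $2^{-n-1}$ has in fact diameter at most $2^{-n-2}$, by \eqref{gap}. If $n\in J$, we cut it into $64$ pieces of diameter at most $2^{-n-2}$. The area of our set is thus at most $64^{|J|-N}$. Finally,
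\[
\sum_{j\le3\gamma N}\binom Nj64^j\le2^{\eps N}
\]
if $\gamma$ is small enough in terms of $\eps$. This proves \eqref{frost}.
\fin

\subsection{A formula for the limit law}

Let $k$ be arbitrary again, and define $R(z)$ as in \eqref{rot}, with $k$ entries. For $p=(y,t)$ with $t>0$, put
\begin{align*}
F(p,z)&=t^{-1/2}R(z)\Pb(p)+F^0(p,z),\\
F^0_i(p,z)&=-4\pi iz\,t^{-1/2}\int_0^{\tau_i}w\,e(zw^2)P(y,tw)\,dw.
\end{align*}
The following description is a form of Marklof's argument \cite{M}.

\begin{prop}\label{p:law}
The measure $\Law_\tau$ is the law of $\zeta F(p,z)$, where the random point $(p,z)$ has a density, and $\zeta$ is a random element of a finite set of roots of unity.
\end{prop}

\dem
As $x$ varies, the comb $N^{-1/2}\sum_{n\in\Z}e(n^2x)\delta_{n/N}$ describes a closed horocycle in the homogeneous space $\Mp\cdot\Delta$, which has finite volume. By the equidistribution of expanding horocycles \cite{EM,M}, it converges in law to a Haar distributed comb $\theta$. As $\Delta$ is even, we can write $\theta=\zeta C_zD_tV_y\Delta$ with $\zeta,y,t,z$ as stated.

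Let $f_i=\frac12\mathbf1_{[-\tau_i,\tau_i]}$, and let $f_{i,j}$ be its convolution with an even mollifier of width $1/j$. By Parseval's formula, the $i$th coordinate of \eqref{vector} differs from $N^{-1/2}\sum_{n\in\Z}f_{i,j}(n/N)e(n^2x)$ by $O(j^{-1/2}+N^{-1/2})$ in $L^2(\R/\Z)$. This difference is therefore small in probability. On the other hand,
\[
\langle\theta,f_{i,j}\rangle=-\zeta t^{-1/2}\int_\R\big(f_{i,j}(w)e(zw^2)\big)'P(y,tw)\,dw.
\]
As $j\to\infty$, this tends to $\zeta F_i(p,z)$ whenever $\tau_it$ is a Lebesgue point of $P(y,\cdot)$. We conclude by letting $N$, and then $j$, tend to infinity.
\fin

The term $F^0$ is entire in $z$, and is smoother than $\Pb$ in $p$. Indeed, insert the series for $P$ and integrate by parts. On compact sets with $t>0$, the $n$th term is $O(n^{-2})$, and its derivatives in $t$ and $y$ are $O(1/|n|)$ and $O(1)$. Hence, on such sets,
\begin{equation}\label{F0}
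F^0(p,z)-F^0(p',z)\ll\sum_{n\ge1}n^{-2}\min\big(1,n\|p-p'\|^2\big)\ll\|p-p'\|^{3/2}.
\end{equation}

We also need to know that the direction of the curve $z\mapsto F(p,z)$ varies enough. Put
\[
u_p(z)=R(-z)\,\partial_zF(p,z).
\]

\begin{prop}\label{p:curve}
If $y$ is irrational and $\Pb(p)$ is defined, the vectors $u_p(z)$, $z\in\R$, span $\C^k$ over $\R$.
\end{prop}

\dem
Setting $s=w^2$, we see that $F_i(p,z)=\langle\Theta_i,e(zs)\rangle$, where $\Theta_i$ is a distribution supported in $[0,\tau_i^2]$. In the interior of this interval it equals $t^{-1/2}\partial_sP(y,t\sqrt s)$. Since $V_y\Delta$ has full support, $\Theta_i$ vanishes on no subinterval. The spectrum of the $i$th coordinate of $u_p$ is therefore exactly $[-\tau_i^2,0]$.

Let $f$ be a nontrivial complex linear combination of these coordinates. Its spectrum contains $-\tau_i^2$, where $i$ is the largest index that occurs. The spectrum of $\bar f$ lies in $[0,\infty)$. So $f+\bar f$ is not identically zero.
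\fin

\subsection{The case $k\ge4$}

Apply \eqref{holder} to finitely many triples covering $\tau_1,\dots,\tau_k$, and use \eqref{F0}. Up to a null set, the space of the $(p,z)$ is then a countable union of bounded sets on which $F$ is H\"older continuous of every exponent less than $1$, for the distance $\|p-p'\|+|z-z'|$. For this distance, a bounded set can be covered by $O(r^{-7})$ sets of diameter $r$. The images of our sets thus have Hausdorff dimension at most $7$. By Proposition \ref{p:law}, finitely many rotations of their union carry $\Law_\tau$. Since $7<2k$, the measure $\Law_\tau$ is singular.

\subsection{The case $k=3$}

We identify $\C^3$ with $\R^6$. By Proposition \ref{p:law} and Lusin's theorem, it suffices to show that $F$ maps Lebesgue measure on $E_0\times I$ to an absolutely continuous measure. Here $I$ is a unit interval, and $E_0$ is a compact set on which $t>0$, $y$ is irrational and $\Pb$ is continuous.

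The functions $z\mapsto\xi\cdot u_p(z)$, for $|\xi|=1$ and $p\in E_0$, extend to a compact family of entire functions. By Proposition \ref{p:curve}, it does not contain $0$. So there is an integer $J\ge1$ such that $\max_{j\le J}|\partial_z^j(\xi\cdot u_p)|\gg1$ on $I$, uniformly in the family. The usual sublevel estimate gives
\[
\meas\{z\in I:|\xi\cdot u_p(z)|\le\lambda\}\ll\lambda^{1/J}.
\]
With $c=1/(2J)$, we deduce that
\begin{equation}\label{decay}
\int_I\min\big(1,|\xi\cdot u_p(z)|^{-2}\big)\,dz\ll|\xi|^{-c}\qquad(\xi\in\R^6\setminus\{0\},\ p\in E_0).
\end{equation}

Now take $\eps=c/48$. By Proposition \ref{p:P}, we may replace $E_0$ by a subset $E$ satisfying \eqref{holder} and \eqref{frost}. Let $\mu$ be the image under $F$ of Lebesgue measure on $E\times I$. Let $\varphi$ be a smooth, radial, compactly supported probability density on $\R^6$, and put $\psi_\delta=\varphi_\delta-\varphi_{\delta/2}$. We shall prove that
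\begin{equation}\label{goal}
\|\mu*\psi_\delta\|_{L^1}\ll\delta^{c/16}\qquad(0<\delta<1/4).
\end{equation}
The sequence $\mu*\varphi_{2^{-n}}$ then converges in $L^1$, so that $\mu$ is absolutely continuous.

\smallskip
$\bullet$ \emph{Linearization.}
Put $r=\delta^{3/4}$. Partition $E$ into $O(r^{-6})$ sets $E_j$ of diameter at most $r$, and choose a point $q_j=(y_j,t_j)$ in each. For $p\in E_j$, $z\in I$ and $0\le s\le r$, the estimates \eqref{holder} and \eqref{F0} give
\[
F(p,z+s)=F(q_j,z)+R(z)\Big(s\,u_{q_j}(z)+t_j^{-1/2}\big(\Pb(p)-\Pb(q_j)\big)\Big)+O(r^{3/2}).
\]
Let $\nu_j$ be the image of Lebesgue measure on $E_j$ under $t_j^{-1/2}(\Pb-\Pb(q_j))$. Let $\pi_{j,z}$ be the law of $s\,u_{q_j}(z)$, for $s$ uniform in $[0,r]$.

Replacing $z$ by $z+s$ changes $\mu$ by $O(r)$ in total variation. A displacement of size $O(r^{3/2})$ changes its convolution with $\psi_\delta$ by $O(r^{3/2}/\delta)$ in $L^1$. Since $R(z)$ is an isometry and $\psi_\delta$ is radial, we obtain
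\begin{equation}\label{lin}
\|\mu*\psi_\delta\|_{L^1}\le\sum_j\int_I\|\nu_j*\pi_{j,z}*\psi_\delta\|_{L^1}\,dz+O(\delta^{1/8}).
\end{equation}

\smallskip
$\bullet$ \emph{The mean square.}
The measure $\nu_j$ has mass at most $r^6$. By \eqref{frost}, it gives mass $O(\delta^{6-\eps})$ to each ball of radius $\delta$. Hence
\[
\int_{|\xi|\le L}|\widehat\nu_j(\xi)|^2\,d\xi\ll L^6r^6\delta^{6-\eps}\qquad(L\ge1/\delta).
\]
By \eqref{decay}, we have $\int_I|\widehat\pi_{j,z}(\xi)|^2dz\ll(r|\xi|)^{-c}$. Since $\widehat\psi_1$ is a Schwartz function vanishing at $0$,
\[
|\widehat\psi_\delta(\xi)|^2(r|\xi|)^{-c}\ll(\delta/r)^c(1+\delta|\xi|)^{-7}.
\]
Plancherel's formula and a dyadic summation now give
\[
\int_I\|\nu_j*\pi_{j,z}*\psi_\delta\|_{L^2}^2\,dz\ll(\delta/r)^c\,r^6\delta^{-\eps}.
\]
By \eqref{holder}, each of these convolutions is supported in a ball of radius $O(r^{1-\eps})$. By the Cauchy--Schwarz inequality, the sum in \eqref{lin} is therefore
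\[
\ll r^{-6}\cdot r^{3-3\eps}\cdot(\delta/r)^{c/2}r^3\delta^{-\eps/2}\le\delta^{c/8-3\eps}=\delta^{c/16}.
\]
This proves \eqref{goal}.

\subsection{Conclusion}

If $k<3$, complete $\tau$ to a triple. Then $\Law_\tau$ is a marginal of an absolutely continuous measure on $\C^3$, and is itself absolutely continuous. The theorem is proved.
\fin

\section{Other consequences}\label{s:other}

\subsection{The sets to which the limit theorem applies}

If $k\le3$, the probability that \eqref{vector} lies in a Borel set $\mathcal A$ tends to $\Law_\tau(\mathcal A)$ whenever the boundary of $\mathcal A$ has Lebesgue measure zero. By a theorem of Ranga Rao \cite{Ra}, weak convergence to an absolutely continuous law is uniform over convex Borel sets, so this uniformity holds here.

For every $k$, each coordinate has an absolutely continuous limit law in $\C$. So the limit theorem holds for all products of discs, with no exceptional radii.

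\subsection{Sums over consecutive blocks}

The normalized sums $N^{-1/2}\sum_{(i-1)N<n\le iN}e(n^2x)$, $1\le i\le k$, are obtained from \eqref{vector} by an invertible linear map. Three of them therefore have a joint limiting density, while four do not. In fact, for $k=4$ and any $\eps>0$, there is a finite union of cubes of $\C^4$, of total volume less than $\eps$, which contains the vector of these four sums with probability greater than $1-\eps$ for all large $N$.

\end{document}
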